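\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb}
\title{Topological types of diffeomorphism groups \\ of noncompact 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S05, 58D05, 57N20, 57K30, 57K32}
\keywords{Diffeomorphism groups, Open 3-manifolds, Infinite-dimensional manifolds, Hyperbolic 3-manifolds, Whitehead manifold, Mapping class groups}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{conditionT}{Condition (T)}
\newtheorem*{conditionS}{Condition (S)}

\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Mod}{\operatorname{Mod}}

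\begin{document}

\begin{abstract}
Let $M$ be a noncompact connected orientable irreducible 3-manifold without boundary, and let $\D(M)_0$ be the identity component of its diffeomorphism group in the compact-open $C^\infty$-topology. We prove that $\D(M)_0$ is an $\ell_2$-manifold exactly when $M$ is the open solid torus or the compressible tori near infinity compress near infinity. The group is then the product of $\ell_2$ with a point, a circle, a torus or $SO(3)$. In all other cases it is not locally connected and has continuum many dense path components. We deduce that $\D(M)_0\cong\ell_2$ whenever $M$ is a complete hyperbolic manifold with nonabelian fundamental group, finitely generated or not. We also treat reducible manifolds, mapping class groups, and the subgroups of compactly supported and of volume-preserving diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

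This paper is concerned with the topological type of the diffeomorphism group $\D(M)$ of a noncompact 3-manifold $M$. The topology is the \emph{compact-open} $C^\infty$-topology, and $\D(M)_0$ is the connected component of the identity. An \emph{open} manifold is a noncompact connected smooth manifold without boundary.

In dimension 2 the question was settled by T.~Yagasaki \cite{Ya1} (see \cite{Ya2} for homeomorphisms). For every open surface $M$ the group $\D(M)_0$ is an $\ell_2$-manifold, and with three exceptions it is homeomorphic to the Hilbert space $\ell_2$. In higher dimensions he showed that $\D(M)_0$ is an $\ell_2$-manifold when $M$ is the interior of a compact manifold \cite[Proposition 1.2]{Ya1}.

In dimension 3 the homotopy type of $\D(M)_0$ was found by A.~Hatcher \cite{Ha1, Ha2} and N.~V.~Ivanov \cite{Iv} for compact Haken manifolds, and by D.~Gabai \cite{Ga} for closed hyperbolic manifolds. For open manifolds, T.~Banakh and Yagasaki \cite{BY} treated the Whitney topology, where the identity component consists of compactly supported maps. R.~Myers \cite{My} computed the mapping class groups of some contractible open 3-manifolds, among them the Whitehead manifold. F.~Mezher \cite{Me} recently described the weak homotopy theory of open manifolds, in every dimension, in terms of that of compact ones.

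We show that in dimension 3 the local topology of $\D(M)_0$ is governed by the spheres and tori near infinity. No finiteness condition is imposed on $\pi_1(M)$ or on the ends. An embedded torus $T$ in a 3-manifold $U$ is \emph{compressible in $U$} if $\pi_1(T)\to\pi_1(U)$ is not injective.

\begin{conditionT}
For each compact set $K\subset M$ there is a compact set $K'\supset K$ such that every torus in $M\setminus K'$ which is compressible in $M$ is compressible in $M\setminus K$.
\end{conditionT}

Our main result is the following classification.

\begin{theorem}\label{main}
Suppose $M$ is an orientable irreducible open $3$-manifold.
\begin{itemize}
\item[{\rm (1)}] If $M$ satisfies {\rm (T)} or $M\cong\Sp^1\times\R^2$, then $\D(M)_0$ is an $\ell_2$-manifold. It is homeomorphic to
\begin{itemize}
\item[{\rm (i)}] $SO(3)\times\ell_2$ if $M\cong\R^3$,
\item[{\rm (ii)}] $\T^2\times\ell_2$ if $M\cong\Sp^1\times\R^2$ or $\T^2\times\R$,
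\item[{\rm (iii)}] $\Sp^1\times\ell_2$ for any other $M$ with a circle action without fixed points,
\item[{\rm (iv)}] $\ell_2$ in the remaining cases.
\end{itemize}
\item[{\rm (2)}] Otherwise $\D(M)_0$ is not locally connected, and it has $2^{\aleph_0}$ path components, each of them dense.
\end{itemize}
\end{theorem}

Condition (T) is immediate when $M$ is exhausted by compact submanifolds with incompressible boundary. We prove that it also holds for complete hyperbolic manifolds with nonabelian fundamental group, which need not have such an exhaustion. This extends the theorems of Hatcher, Ivanov and Gabai on hyperbolic manifolds to infinitely generated Kleinian groups.

\begin{theorem}\label{hyp}
If $M$ is an orientable open $3$-manifold with a complete hyperbolic metric and $\pi_1(M)$ is not abelian, then $\D(M)_0\cong\ell_2$.
\end{theorem}

The alternative (2) has no counterpart for surfaces, but it occurs for very familiar 3-manifolds, such as the Whitehead manifold.

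\begin{corollary}\label{solid}
If an open $3$-manifold is an increasing union of solid tori, and is neither $\R^3$ nor $\Sp^1\times\R^2$, then it belongs to case {\rm (2)} of Theorem~\ref{main}.
\end{corollary}

Next we drop irreducibility. A \emph{core} of an open $n$-manifold is a nonempty compact connected $n$-submanifold whose complement has no relatively compact component. (No homotopy condition is intended.)

\begin{conditionS}
There is a core $X$ of $M$ such that each component of $M\setminus X$ is irreducible or has closure diffeomorphic to $\Sp^2\times[0,\infty)$.
\end{conditionS}

\begin{theorem}\label{general}
For an orientable open $3$-manifold $M$ the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $\D(M)_0$ is an $\ell_2$-manifold.
\item[{\rm (b)}] $\D(M)_0$ has the homotopy type of a CW-complex.
\item[{\rm (c)}] $\D(M)_0$ is path connected and $\pi_2(\D(M)_0)$ is countable.
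\item[{\rm (d)}] $\D(M)_0$ is path connected and $M$ satisfies {\rm (S)}.
\end{itemize}
\end{theorem}

Open 3-manifolds may have no locally finite prime or torus decomposition \cite{Mai}, and these theorems include such manifolds. For reducible $M$ we translate path connectedness into a condition on tori only relative to a core (Theorem~\ref{relative}). Nonorientable 3-manifolds are not treated.

Let $\Mod(M)$ be the group of path components of $\D(M)$, with the quotient topology. For surfaces this is always a Polish group. In dimension 3 we obtain the following.

\begin{corollary}\label{mcg}
Suppose $M$ is an orientable irreducible open $3$-manifold.
\begin{itemize}
\item[{\rm (1)}] $\Mod(M)$ is Hausdorff iff $M$ satisfies {\rm (T)} or $M\cong\Sp^1\times\R^2$. In that case it is a zero-dimensional Polish group, and $\D(M)$ is homeomorphic to $\D(M)_0\times\Mod(M)$.
\item[{\rm (2)}] $\D(M)$ is an $\ell_2$-manifold iff $\Mod(M)$ is countable.
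\end{itemize}
\end{corollary}

Finally we consider two subgroups studied in \cite{Ya1}. Let $\D(M)^{c\,\ast}_0$ consist of the diffeomorphisms isotopic to the identity by an isotopy with compact support. For a volume form $\omega$, let $\D(M;\omega)_0$ be the identity component of the group of $\omega$-preserving diffeomorphisms. A subset $A$ of a space $Y$ is \emph{homotopy dense} if some homotopy starting at $id_Y$ maps $Y$ into $A$ at all positive times.

\begin{theorem}\label{dense}
If $M$ is an open manifold of any dimension and $\D(M)_0$ is an $\ell_2$-manifold, then $\D(M)^{c\,\ast}_0$ is homotopy dense in $\D(M)_0$.
\end{theorem}

\begin{corollary}\label{volume}
For an open $3$-manifold $M$ with a volume form $\omega$, the group $\D(M;\omega)_0$ is an $\ell_2$-manifold iff $\D(M)_0$ is, and then the two are homeomorphic.
\end{corollary}

The proof for surfaces rests on exhaustions $\{M_i\}$ for which an isotopically trivial diffeomorphism fixing $M_i$ is isotopically trivial rel $M_i$. This fails in dimension 3. We keep the scheme of \cite{Ya1}, with its restriction bundles, successive deformations and use of Hanner's theorem. We show that an asymptotic form of this property is enough, and that its failure is always carried by tori.

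Section 2 collects facts on ANR's and Polish groups. Section 3 contains the arguments valid in every dimension, including Theorem~\ref{dense}. Section 4 deals with compact 3-manifolds. Theorems~\ref{main} and \ref{general} and the corollaries are proved in Section 5, and Theorem~\ref{hyp} in Section 6.

\section{Basic facts on ANR's and Polish groups}

We use the following results of infinite-dimensional topology.

\begin{theorem}\label{anr}
\begin{itemize}
\item[{\rm (1)}] \cite{Han} A metric space $Y$ is an ANR if for each $\varepsilon>0$ the map $id_Y$ is $\varepsilon$-homotopic to a map which factors through an ANR.
\item[{\rm (2)}] \cite{DT} A Polish group which is an ANR and is not locally compact is an $\ell_2$-manifold.
\item[{\rm (3)}] \cite{BP} Homotopy equivalent $\ell_2$-manifolds are homeomorphic.
\item[{\rm (4)}] \cite{To} A subset $A$ of an ANR $Y$ is homotopy dense if $U\cap A\subset U$ is a weak homotopy equivalence for each open set $U\subset Y$.
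\end{itemize}
\end{theorem}

The next lemma is a standard application of the Baire category method.

\begin{lemma}\label{polish}
Suppose $H$ is a Polish group and $P$ is the path component of the identity.
\begin{itemize}
\item[{\rm (1)}] Either $P$ is open or it has index $2^{\aleph_0}$.
\item[{\rm (2)}] If $P=H$, then $H$ is locally path connected.
\end{itemize}
\end{lemma}

\begin{proof}
The paths in $H$ starting at the identity form a Polish group, and $P$ is its image under the endpoint homomorphism $e$. Hence $P$ is analytic. If it is not meager, it is open by the theorem of Pettis. If it is meager, its index is $2^{\aleph_0}$ by the theorems of Kuratowski--Ulam and Mycielski \cite[8.41, 9.9, 19.1]{Ke}.

If $P=H$, then $e$ is open by the open mapping theorem. The paths lying in an open neighborhood $V$ of the identity form a contractible open set. Its image is a path connected neighborhood contained in $V$.
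\end{proof}

\section{Diffeomorphism groups of noncompact $n$-manifolds}

\subsection{The bundle theorem}

Suppose $M$ is an open $n$-manifold. An \emph{exhausting sequence} is a sequence of cores $M_i$ $(i\geq1)$ with $M_i\subset\Int M_{i+1}$ and $\bigcup_iM_i=M$. Put $M_0=\emptyset$. For $0\leq i<j$ we set
\begin{align*}
G^i&=\{g\in\D(M)\mid g=id\text{ on }M_i\}, & H^i&=(G^i)_0,\\
G^i_j&=\{g\in G^i\mid g=id\text{ on }M\setminus M_j\}, & I^i&=\textstyle\bigcup_{j>i}(G^i_j)_0,
\end{align*}
where $(\ )_0$ is the identity component. We write $H=H^0=\D(M)_0$ and $I=I^0=\D(M)^{c\,\ast}_0$. Let $E^i_j$ be the component of the inclusion in the space of embeddings $M_j\to M$ which fix $M_i$.

The groups $G^i$ and $H^i$ are Polish and not locally compact, and $G^i_j$ and $E^i_j$ are separable Fr\'echet manifolds \cite[Section 4.1]{Ya1}. Thus $I^i$ consists of the maps isotopic to $id_M$ rel $M_i$ with compact support. Every neighborhood of $id_M$ contains $G^j$ for large $j$.

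We use the theorem of Cerf and Palais \cite{Ce1, Pa} in the form given in \cite[Section 4.2]{Ya1}. For $i<j<m$, restriction to $M_j$ makes $G^i_m$ a principal $G^j_m$-bundle over a union of components of the space of embeddings $M_j\to\Int M_m$ fixing $M_i$. Likewise $H^i\to E^i_j$ is a principal $(H^i\cap G^j)$-bundle, and near the inclusion it has a section with values in $I^i$ passing through $id_M$. These bundles are Hurewicz fibrations. In particular, a compact family of isotopies of $M_j$ starting at the inclusion extends to a family of ambient isotopies with a common compact support.

\begin{lemma}\label{closure}
$I^i$ is dense in $H^i$, and $I^i\cap G^j$ is dense in $H^i\cap G^j$.
\end{lemma}

\begin{proof}
Let $h\in H^i$ and $m>j$. Since $E^i_m$ is path connected, some $g\in I^i$ agrees with $h$ on $M_m$. If $h\in G^j$, then $g\in G^j$. Now let $m\to\infty$.
\end{proof}

\begin{lemma}\label{local}
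\begin{itemize}
\item[{\rm (1)}] Suppose $H^i$ is locally connected and $j>i$. Then $H^j$ is locally connected, and $H^i\cap G^l\subset H^j$ for large $l$.
\item[{\rm (2)}] If $\pi_2(H)$ is countable, then $\pi_2(G^j)\to\pi_2(G^1)$ is zero for large $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The fiber $H^i\cap G^j$ of $H^i\to E^i_j$ is locally connected. So its identity component $H^j$ is open in it.

(2) Since $\pi_3(E^0_1)$ is countable, so is $\pi_2(G^1)$. By Lemma~\ref{polish}\,(1), the identity path component of the Polish group $\Omega^2G^1$ is open. Hence it contains $\Omega^2G^j$ for large $j$.
\end{proof}

\subsection{Contractibility conditions}

\begin{lemma}\label{contract}
Fix $i\geq0$, and suppose that $(G^j_m)_0$ is contractible whenever $i\leq j<m$.
\begin{itemize}
\item[{\rm (1)}] $E^j_l$ is aspherical for $i\leq j<l$.
\item[{\rm (2)}] If for each $j>i$ there is $l>j$ with $I^i\cap G^l\subset I^j$, then $H^i$ is contractible.
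\end{itemize}
\end{lemma}

\begin{proof}
(1) A sphere in $E^j_l$ consists of embeddings into some $\Int M_m$. Apply the homotopy exact sequence of the bundle with total space $G^j_m$ and fiber $G^l_m$.

(2) Passing to a subsequence, we may assume that $I^i\cap G^{j+1}\subset I^j$ for all $j\geq i$. Then $H^i\cap G^{j+1}\subset H^j$ by Lemma~\ref{closure}.

We claim that the restriction $E^j_{j+3}\to E^j_{j+2}$ is trivial on $\pi_1$. A loop in $E^j_{j+3}$ based at the inclusion extends to a compactly supported isotopy rel $M_j$ from $id_M$ to some $g\in I^j\cap G^{j+3}\subset I^{j+2}$. Return from $g$ to $id_M$ by a compactly supported isotopy rel $M_{j+2}$. This gives a loop in some $(G^j_m)_0$. That loop is null-homotopic, and restricting it to $M_{j+2}$ proves the claim.

By (1) the map $E^j_{j+3}\to E^j_{j+2}$ is null-homotopic, and hence so is $H^j\to E^j_{j+2}$. Lifting a null-homotopy, we deform $H^j$ within itself into $H^j\cap G^{j+2}\subset H^{j+1}$. Perform these deformations in turn for $j=i,i+1,\dots$. From the $j$-th stage on, all values lie in $G^j$. So the resulting homotopy converges uniformly to the constant map with value $id_M$.
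\end{proof}

\begin{lemma}\label{manifold}
If $H^1$ is contractible and $H\cap G^l\subset H^1$ for some $l>1$, then $H$ is an $\ell_2$-manifold.
\end{lemma}

\begin{proof}
For $j>1$, a contraction of $H^1$ defines a map over $E^1_j$ from $H^1$ to the based path space of $E^1_j$, which is an ANR. Both spaces are contractible and are Hurewicz fibrations over $E^1_j$. So this map is a fiber homotopy equivalence \cite[Theorem 6.1]{Do}. The fibers of $H^1\to E^1_j$ lie in left cosets of $G^j$. For a left-invariant metric their diameters tend to $0$ uniformly as $j\to\infty$. Thus $H^1$ is an ANR by Theorem~\ref{anr}\,(1).

By the bundle theorem, an element of $H\cap G^1$ near $id_M$ lies in $I^1\cdot(H\cap G^l)\subset H^1$. Hence $H^1$ is open in the fiber of $H\to E^0_1$. It follows that $H$ is locally an ANR, and so an ANR. Theorem~\ref{anr}\,(2) applies.
\end{proof}

\subsection{Diffeomorphisms with compact support}

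\begin{proof}[\bf Proof of Theorem~\ref{dense}]
The fibers $F^j=H\cap G^j$ are ANR's, so they are locally contractible. Passing to a subsequence, we may assume that $F^{j+1}$ contracts to $id_M$ within $F^j$.

Let $f:\mathbb D^k\to H$ be a map of a disk. We construct a homotopy $g_t:\mathbb D^k\to I$ $(0\leq t<\infty)$ with $g_0=id_M$ such that $g_t^{-1}f$ has values in $F^j$ for $j\leq t\leq j+1$, and $g_{j+1}^{-1}f$ has values in $F^{j+2}$. Suppose $g_j$ is given. There is a homotopy $u_s$ in $F^j$ from $u_0=id_M$ to $u_1=g_j^{-1}f$. (For $j=0$ this holds because $H$ is path connected.) The bundle theorem gives a homotopy $v_s$ in some $G^j_m$ with $v_0=id_M$ and $v_s=u_s$ on $M_{j+2}$. Put $g_{j+s}=g_jv_s$.

The homotopy extends continuously by $g_\infty=f$. Define $f_s(y)=g_{1/(s(1-|y|))}(y)$. Then $f_s$ is a homotopy of $f=f_0$ rel $\partial\mathbb D^k$, and for $s>0$ it maps $\Int\mathbb D^k$ into $I$. For small $s$ it stays in any given open set $U$ containing the image of $f$. Hence $U\cap I\subset U$ is a weak homotopy equivalence for each open $U$, and Theorem~\ref{anr}\,(4) applies.
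\end{proof}

\section{Diffeomorphisms of compact $3$-manifolds}

From now on all 3-manifolds are orientable. We refer to \cite{He, Ja} for standard 3-manifold topology. For a compact manifold $Y$, let $\D_\partial(Y)$ be the group of diffeomorphisms fixing $\partial Y$ pointwise. Requiring them to agree with the identity to infinite order along $\partial Y$ does not change the homotopy type. In particular $G^j_m\simeq\D_\partial(M_m\setminus\Int M_j)$.

\begin{theorem}\label{haken}
Suppose $Y$ is a compact connected irreducible $3$-manifold with nonempty boundary.
\begin{itemize}
\item[{\rm (1)}] \cite{Ce2, Ha1, Ha2, Iv} The components of $\D_\partial(Y)$ are contractible. If $Y$ is a ball or a solid torus, there is only one component.
\item[{\rm (2)}] \cite[Theorem 7.1]{Wa2}, \cite{Ce2} If $h\in\D_\partial(Y)$ is homotopic to $id_Y$ rel $\partial Y$, then it is isotopic to $id_Y$ rel $\partial Y$.
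\end{itemize}
\end{theorem}

Since $Y$ is aspherical, the hypothesis of (2) holds as soon as $h\gamma\simeq\gamma$ rel endpoints for each path $\gamma$ with endpoints in $\partial Y$.

We also use the following elementary fact. If a torus $T$ is compressible in an irreducible 3-manifold $U$ without boundary, then
\begin{itemize}
\item[$(\ast)$] $T$ bounds a compact submanifold of $U$ which is a solid torus or lies in a ball of $U$.
\end{itemize}
Indeed, a compressing disk turns $T$ into a sphere, which bounds a ball. The two cases correspond to the two sides on which the ball may lie.

The next lemma is close to the analysis of relative mapping class groups by Hatcher and McCullough \cite{HM}. We give a proof through Kleinian groups.

\begin{lemma}\label{support}
For $Y$ as in Theorem~\ref{haken}, each $h\in\D_\partial(Y)$ is isotopic rel $\partial Y$ to a diffeomorphism supported in the interior of a compact $3$-submanifold $\Sigma\subset\Int Y$ whose boundary consists of tori.
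\end{lemma}

\begin{proof}
A finite system of disks cuts $Y$ into balls and manifolds with incompressible boundary. In an irreducible manifold, properly embedded disks with the same boundary are isotopic rel boundary. So we may assume that $h$ is the identity near these disks. The balls are handled by Theorem~\ref{haken}\,(1). Thus we may assume that $\partial Y$ is incompressible and $Y$ is not a ball.

After an isotopy rel $\partial Y$, the map $h$ preserves a product neighborhood of the JSJ tori of $Y$. Let $V$ be a complementary piece with a boundary component of genus at least 2, and let $\partial_0V$ be the union of the tori in $\partial V$. Then $h$ preserves $V$ and fixes $\partial V\setminus\partial_0V$ pointwise. It suffices to isotope $h|_V$, rel $\partial V$, to a map supported in a collar of $\partial_0V$.

The piece $V$ is not Seifert fibered, so it is atoroidal. By Thurston's hyperbolization theorem (see \cite{Ka}),
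\[ V\setminus\partial_0V\cong(\Hy^3\cup\Omega)/\Gamma \]
for a geometrically finite Kleinian group $\Gamma$ with domain of discontinuity $\Omega$. Let $\tilde h$ be a lift of $h$ to the universal cover $\tilde V$ which fixes one component of $\Omega$ pointwise. On each component of $\Omega$ it agrees with an element of $\Gamma$. So $\tilde h|_\Omega$ is a conformal automorphism of $\Omega$ normalizing $\Gamma$. By Marden's isomorphism theorem \cite[Theorem 8.1]{Mar}, such a map is the restriction of a M\"obius transformation. Therefore $\tilde h|_\Omega=id$, and $\tilde h$ commutes with $\Gamma$.

The planes of $\partial\tilde V$ lying over $\partial_0V$ have distinct stabilizers in $\Gamma$, so $\tilde h$ preserves each of them. Hence $h$ preserves each torus of $\partial_0V$ and acts trivially on its fundamental group. Choose an isotopy from $h|_{\partial_0V}$ to the identity. After adding loops of translations, we may assume that its lift starting at $\tilde h$ also ends at the identity. Spreading this isotopy over a collar, we write $h|_V=kh'$. Here $k$ is supported in a collar of $\partial_0V$, and $h'\in\D_\partial(V)$ has a lift fixing $\partial\tilde V$ pointwise. By Theorem~\ref{haken}\,(2), $h'$ is isotopic to $id_V$ rel $\partial V$.
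\end{proof}

\begin{lemma}\label{fill}
Suppose $U$ is a $3$-manifold without boundary with irreducible components, and $\Sigma\subset U$ is a compact $3$-submanifold bounded by tori. Suppose $h\in\D(U)$ is supported in $\Int\Sigma$. Then, after an isotopy with compact support, $h$ is supported in the interior of a compact $3$-submanifold $\Sigma'$ whose boundary consists of components of $\partial\Sigma$ that are incompressible in $U$.
\end{lemma}

\begin{proof}
Let $T\subset\partial\Sigma$ be compressible in $U$, and let $Q$ be the submanifold given by $(\ast)$. The map $h$ is the identity near $T$, so it preserves $Q$. Its part in $Q$ is supported in a solid torus or a ball. By Theorem~\ref{haken}\,(1) we may replace $h|_Q$ by the identity. Now replace $\Sigma$ by $\Sigma\cup Q$ if $\Sigma$ lies outside $Q$ near $T$, and by $\Sigma\setminus Q$ otherwise. This removes $T$ from the boundary and adds no new boundary component. The lemma follows by induction.
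\end{proof}

\section{Diffeomorphism groups of noncompact $3$-manifolds}

\subsection{Tori near infinity}\label{tori}

Suppose $M$ is an open 3-manifold with an exhausting sequence $\{M_j\}$, and fix a point $x\in\Int M_1$. We treat two situations together, distinguished by an index $i$:
\begin{itemize}
\item[] $i=0$: \ $M$ is irreducible and $M_1$ lies in no ball of $M$;
\item[] $i=1$: \ the components of $M\setminus M_1$ are irreducible.
\end{itemize}
In both cases the components of $M\setminus M_j$ and $M_m\setminus\Int M_j$ are irreducible for $i\leq j<m$. Indeed, a sphere in one of them bounds a ball in $M\setminus M_i$. If $j\geq1$, this ball does not contain $M_1$, so it misses the connected set $M_j$. Nor can it contain a component of $M\setminus M_m$. By Theorem~\ref{haken}\,(1), the standing hypothesis of Lemma~\ref{contract} holds.

Call $l>j$ \emph{admissible for $j$} if every torus in $M\setminus M_l$ which is compressible in $M\setminus M_i$ is compressible in $M\setminus M_j$. Let (T$_i$) be the condition that each $j>i$ has an admissible $l$. Thus (T$_0$) is (T).

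The \emph{trace} of an isotopy $h_t$ at a point $y$ with $h_0(y)=h_1(y)=y$ is the homotopy class of the loop $h_t(y)$. If no point is named, the trace is taken at $x$.

\begin{proposition}\label{sufficient}
Suppose $l$ is admissible for $j>i$, and $h_t$ is a compactly supported isotopy rel $M_i$ from $id_M$ to $h\in G^l$. Let $z\in\pi_1(M,x)$ be its trace.
\begin{itemize}
\item[{\rm (1)}] If $i=1$ or $z=1$, then $h\in I^j$.
\item[{\rm (2)}] If $i=0$ and $z\neq1$, then $M_l$ lies in a compact connected $3$-submanifold $Z$, bounded by tori incompressible in $M$, such that $z$ centralizes $\pi_1(Z,x)$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{support} to the components of $M_m\setminus\Int M_l$ for a large $m$, and then Lemma~\ref{fill} with $U=M\setminus M_j$. These steps prolong $h_t$ by a compactly supported isotopy rel $M_j$. So we may assume that $h$ is supported in the interior of a compact submanifold $\Sigma\subset M\setminus M_j$, where $\partial\Sigma$ consists of tori in $M\setminus M_l$ that are incompressible in $M\setminus M_j$. By admissibility they are incompressible in $N=M\setminus\Int M_i$.

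Let $Z$ be the component of $M\setminus\Int\Sigma$ containing $M_j$. It contains $M_l$ and is fixed pointwise by $h$. Hence the traces at the two ends of a path in $Z\cap N$ are conjugate in $N$ along that path. For $i=0$ this shows that $z$ centralizes $\pi_1(Z,x)$. It also shows that $z=1$ if $Z$ is noncompact. This proves (2).

Under the hypothesis of (1), the trace at each point of $Z\cap N$ is trivial in $N$. (For $i=1$, join the point to $\partial M_1$ within $Z\cap N$.) Put $W=M\setminus\Int Z$. Its boundary is incompressible in $N$, so its components are $\pi_1$-injective in $N$. Choose $m$ such that $\Int M_m$ contains $\Sigma$ and the support of the isotopy, and set $W_m=W\cap M_m$. All traces at points of $\partial W_m$ are trivial in $N$. So for each path $\gamma$ in $W_m$ with endpoints in $\partial W_m$, we have $h\gamma\simeq\gamma$ rel endpoints in $N$, and therefore in $W$.

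Up to homotopy, these paths are generated by finitely many of them together with paths in $\partial W_m$. Hence there is $m'\geq m$ such that all these homotopies can be found in $W_{m'}$. Since $h$ is the identity outside $W_m$, it follows that $h\gamma\simeq\gamma$ in $W_{m'}$ for each path $\gamma$ in $W_{m'}$ with endpoints in $\partial W_{m'}$. The components of $W_{m'}$ are irreducible, because a ball in $N$ contains no torus of $\partial W$. By Theorem~\ref{haken}\,(2), $h|_{W_{m'}}$ is isotopic to the identity rel boundary. Thus $h\in I^j$.
\end{proof}

\begin{proposition}\label{necessary}
Suppose $H^i$ is locally connected. Then {\rm (T$_i$)} holds, unless $i=0$ and $M\cong\Sp^1\times\R^2$.
\end{proposition}

\begin{proof}
Suppose no $l$ is admissible for some $j>i$. By Lemma~\ref{local}\,(1), $H^i\cap G^l\subset H^j$ for all large $l$. For such an $l$, take a torus $T\subset M\setminus M_l$ which is compressible in $M\setminus M_i$ and incompressible in $M\setminus M_j$. Let $Q\subset M\setminus M_i$ be given by $(\ast)$, and let $N$ be the component of $M\setminus\Int M_j$ containing $T$.

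Each $s\in\pi_1(T)$ defines a Dehn twist $\tau_s$. It is supported in a thin collar of $T$, and it inserts $s^{\pm1}$ into a path at each crossing of $T$. Its support lies in a solid torus or a ball of $M\setminus M_i$. So Theorem~\ref{haken}\,(1) gives $\tau_s\in I^i\cap G^l\subset H^j$. Since $H^j$ is connected,
\[ \tau_s\gamma\simeq\gamma\ \text{ in $N$, rel endpoints, for each path $\gamma$ in $N$ with endpoints in $\partial M_j$.} \]
As $T$ is incompressible in $N$, no such path crosses $T$ exactly once. So $T$ cuts off from $N$ a submanifold $W$ with $\partial W=T$. Taking $\gamma$ to be a path which enters $W$, runs around a loop and returns, we see that $\pi_1(T)$ is central in $\pi_1(W)$.

We claim that $\pi_1(W)=\pi_1(T)$. The manifold $W$ is irreducible with nonempty boundary, so it has the homotopy type of an aspherical 2-complex. For $w\in\pi_1(W)$, the abelian group generated by $\pi_1(T)$ and $w$ is therefore isomorphic to $\Z^2$. It contains $\pi_1(T)$ with some finite index $d$. In the corresponding cover of $W$, the torus $T$ lifts to a boundary component representing $d$ times a generator of $H_2\cong\Z$. This class is nonzero, so the cover is noncompact or has another boundary component. Then a proper ray or arc meets the lift of $T$ exactly once, and $d=1$. This proves the claim.

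In particular $[T]\neq0$ in $H_2(W)$, so $W$ is noncompact. Hence $Q=M\setminus\Int W\supset M_l$. This is impossible if $i=1$. If $i=0$, then $Q$ lies in no ball, so it is a solid torus. Letting $l\to\infty$, we exhaust $M$ by such solid tori, with $Q_n\subset\Int Q_{n+1}$. The region $Q_{n+1}\setminus\Int Q_n$ is irreducible, and by the claim its fundamental group is that of $\partial Q_n$. So it is $\T^2\times[0,1]$ \cite[Theorem 10.2]{He}, and $M\cong\Sp^1\times\R^2$.
\end{proof}

We can now settle the relative problem.

\begin{theorem}\label{relative}
Suppose the components of $M\setminus M_1$ are irreducible. Then the following are equivalent: {\rm (a)} {\rm (T$_1$)} holds; {\rm (b)} $H^1$ is contractible; {\rm (c)} $H^1$ is path connected; {\rm (d)} $H^1$ is locally connected.
\end{theorem}

\begin{proof}
Proposition~\ref{sufficient}\,(1) and Lemma~\ref{contract}\,(2) give (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Lemma~\ref{polish}\,(2) gives (c)$\Rightarrow$(d), and Proposition~\ref{necessary} gives (d)$\Rightarrow$(a).
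\end{proof}

\subsection{Irreducible manifolds}

An open 3-manifold which is an increasing union of balls is $\R^3$. So for every other irreducible $M$ we can arrange the situation $i=0$, which implies the situation $i=1$. Let $C_l\subset\pi_1(M,x)$ be the set of traces of compactly supported isotopies from $id_M$ to elements of $G^l$. These sets decrease with $l$, and $C_l$ centralizes the image of $\pi_1(M_l,x)$.

\begin{lemma}\label{action}
Suppose $M\not\cong\R^3$ is irreducible and satisfies {\rm (T)}. Then there is a torus subgroup $A\subset H$ such that the trace maps $\pi_1(A)$ bijectively onto $C_l$ for large $l$. Its dimension is $2$ if $M\cong\T^2\times\R$, is $1$ for any other $M$ with a circle action without fixed points, and is $0$ otherwise.
\end{lemma}

\begin{proof}
By isotopy extension, the trace of a loop in $H$ lies in every $C_l$. A principal orbit of a circle action without fixed points has infinite order in $\pi_1(M)$, since it has infinite order in each compact invariant 3-submanifold containing it. So if $C_l=\{1\}$ for some $l$, there is no such action, and we take $A$ trivial.

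Assume that $C_l\neq\{1\}$ for all $l$. Consider a compact connected 3-submanifold $Z\ni x$ bounded by incompressible tori, and the action of $\pi_1(M)$ on the tree dual to $\partial Z$. If an element outside $\pi_1(Z)$ centralizes $\pi_1(Z)$, then $\pi_1(Z)$ fixes two vertices. It is then the group of a boundary torus, and $Z\cong\T^2\times[0,1]$. Thus
\begin{itemize}
\item[$(\ast\ast)$] either $Z\cong\T^2\times[0,1]$, or the centralizer of $\pi_1(Z)$ in $\pi_1(M)$ is its center.
\end{itemize}
By Proposition~\ref{sufficient}\,(2) and $(\ast\ast)$, $M$ is exhausted by such submanifolds $Z_n\subset\Int Z_{n+1}$ whose fundamental groups have nontrivial center. By \cite{Wa1}, each $Z_n$ is Seifert fibered over an orientable base. Unless $Z_n\cong\T^2\times[0,1]$, the center is generated by a regular fiber.

Suppose infinitely many $Z_n$ are interval bundles over the torus, or infinitely many are interval bundles over the Klein bottle. Incompressible tori in these manifolds are parallel to the boundary. So, after passing to a subsequence, $M$ is $Z_1$ with an open collar attached, and the fibration of $Z_1$ extends to $M$.

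Otherwise we may assume that no $Z_n$ is such a bundle. Then the Seifert fibration of $Z_n$ is unique up to isotopy, and the fibration of $Z_{n+1}$ can be isotoped to make $\partial Z_n$ a union of fibers \cite[Chapter VI]{Ja}. Inductively we make the fibrations compatible.

In both cases we obtain an effective circle action on $M$ without fixed points which preserves $Z_1$. If $M\cong\T^2\times\R$, let $A=\T^2$. Otherwise $Z_1\not\cong\T^2\times[0,1]$, and we let $A$ be this circle. By $(\ast\ast)$, $C_l$ consists of the powers of the regular fiber once $M_l\supset Z_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
(1) For $\R^3$ and $\Sp^1\times\R^2$, exhaust $M$ by concentric balls or solid tori. Then $G^1$ is contractible, by translation to infinity. So $H$ is an $\ell_2$-manifold by Lemma~\ref{manifold}, and $H\simeq E^0_1$. For $\R^3$ we have $E^0_1\simeq SO(3)$. For $\Sp^1\times\R^2$ the space $E^0_1$ is aspherical by Lemma~\ref{contract}\,(1). By the bundle theorem and Theorem~\ref{haken}, its fundamental group is $\pi_0\D_\partial(\T^2\times[0,1])\cong\Z^2$.

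Now suppose $M\not\cong\R^3$ satisfies (T). Then (T$_1$) holds too, so $H^1$ is contractible by Theorem~\ref{relative}. Take $A$ as in Lemma~\ref{action}, and a large $l$ which is admissible for $j=1$ in the situation $i=0$.

Let $h\in I\cap G^l$, and let $z$ be the trace of a compactly supported isotopy from $id_M$ to $h$. Choose a loop $a_t$ in $A$ with trace $z^{-1}$. For $m>l$, choose a compactly supported isotopy $k_t$ starting at $id_M$ which agrees with $a_t$ on $M_m$. Then $k_1h\in G^l$ is reached by a compactly supported isotopy with trivial trace. So $k_1h\in I^1$ by Proposition~\ref{sufficient}\,(1). Since $k_1\in G^m$ and $m$ is arbitrary, $h\in H^1$. Lemma~\ref{closure} now gives $H\cap G^l\subset H^1$, and $H$ is an $\ell_2$-manifold by Lemma~\ref{manifold}.

Since $H^1$ is contractible and $E^0_1$ is aspherical, $H$ is aspherical and $\pi_1(H)\to\pi_1(E^0_1)$ is injective. Let $f_t$ be a loop in $H$ with trivial trace. Extend $f_t|_{M_l}$ to a compactly supported isotopy $g_t$ with $g_0=id_M$. By Proposition~\ref{sufficient}\,(1), $g_1\in I^1$. So $g_t$ closes up, rel $M_1$, to a loop in some contractible group $(G^0_m)_0$. Hence $f_t|_{M_1}$ is null-homotopic, and so is $f_t$. The trace is thus injective on $\pi_1(H)$, and its values lie in $C_l$. By Lemma~\ref{action}, the inclusion $A\subset H$ is a homotopy equivalence. In all cases Theorem~\ref{anr}\,(3) gives the topological type.

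(2) The manifold $\R^3$ satisfies (T), so $M\not\cong\R^3$. By Proposition~\ref{necessary}, $H$ is not locally connected. By Lemma~\ref{polish}\,(2), its identity path component $P$ is a proper subgroup. It contains $I$, so it is dense and cannot be open. Lemma~\ref{polish}\,(1) completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{solid}]
Such a manifold $M$ is orientable and irreducible. Take a core $K$ which lies in no ball, and a solid torus $V$ with $K\subset\Int V$. The only compact submanifold bounded by $\partial V$ is $V$. So $\partial V$ is incompressible in $M\setminus K$ by $(\ast)$. Since $V$ can be arbitrarily large, (T) fails.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{mcg}]
(1) The closure of the identity path component of $\D(M)$ is $H$. So $\Mod(M)$ is Hausdorff iff $H$ is path connected, and Theorem~\ref{main} gives the first assertion. In that case $\Mod(M)=\D(M)/H$ is Polish. The open subgroups $HG^j/H$ form a neighborhood basis of the identity, so it is zero-dimensional. An open map from a Polish space onto a zero-dimensional Polish space has a continuous section \cite{Mi}. This gives the product decomposition.

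(2) A separable $\ell_2$-manifold has countably many path components. Conversely, if $\Mod(M)$ is countable, case (2) of Theorem~\ref{main} is excluded. A countable Polish group is discrete, so (1) applies.
\end{proof}

\subsection{Spheres near infinity}

A sphere in $M$ is \emph{essential} if it bounds no ball in $M$. By the Poincar\'e conjecture \cite{MT}, an essential sphere is not null-homotopic. Call $Q\subset M$ an \emph{essential three-holed sphere} if $Q$ is diffeomorphic to $\Sp^3$ minus three open balls and its three boundary spheres are essential.

\begin{lemma}\label{pants}
If $j\geq1$ and $M\setminus M_j$ contains an essential three-holed sphere $Q$, then $\pi_2(G^j)\to\pi_2(G^1)$ is not zero.
\end{lemma}

\begin{proof}
Choose an arc $\alpha$ which starts at $x$, first meets $Q$ in a boundary sphere $S$, and then runs inside $Q$ to another boundary sphere $S'$. We may assume that it crosses a collar $S\times[0,1]\subset Q$ in a single fiber. Using $\alpha$, regard $S$ and $S'$ as classes $\sigma,\sigma'\in\pi_2(M,x)$.

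Represent a generator of $\pi_2(\Omega SO(3))=\pi_3(SO(3))$ by a smooth based family of loops $\lambda_u$ $(u\in\Sp^2)$, constant near their ends. Define $h_u\in G^j$ by $h_u(y,t)=(\lambda_u(t)y,t)$ on the collar, and by the identity elsewhere. The family $h_u$ fixes $S'$, and the arcs $h_u\alpha$ sweep out the class $\pm\sigma\circ\eta\in\pi_3(M)$, where $\eta$ is the Hopf map.

Let $F$ be the space of maps $\alpha\cup S'\to M$ fixing $x$. It is the homotopy fiber of the evaluation map $\mathrm{Map}(S',M)\to M$, and $\pi_2(F)\cong\pi_4(M)$. The restriction $G^1\to F$ takes the class of $h_u$ to the image of $\pm\sigma\circ\eta$ under the boundary homomorphism. By G.~W.~Whitehead's theorem \cite{Wh}, this image is the Whitehead product $\pm[\sigma',\sigma\circ\eta]$. It remains to show that this product is nonzero.

Lift $Q$ to the universal cover $\tilde M$. The three complementary regions are noncompact, since a compact one would be contractible. Intersection numbers with two proper lines therefore give a homomorphism $H_2(\tilde M)\to\Z^2$ taking $\sigma,\sigma'$ to the standard basis. The open manifold $\tilde M$ has the homotopy type of a 2-complex, so this homomorphism is induced by a map to $\Sp^2\vee\Sp^2$. That map takes $2[\sigma',\sigma\circ\eta]$ to $\pm[\iota_2,[\iota_1,\iota_1]]$. This class is nonzero, because the rational homotopy Lie algebra of $\Sp^2\vee\Sp^2$ is free on the two inclusions $\iota_1,\iota_2$.
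\end{proof}

\begin{lemma}\label{ends}
If $M\setminus M_j$ contains no essential three-holed sphere for some $j$, then $M$ satisfies {\rm (S)}.
\end{lemma}

\begin{proof}
We may assume that $M\not\cong\R^3$ and that $M_j$ lies in no ball. Two disjoint essential spheres in one component of $M\setminus M_j$ cobound a copy of $\Sp^2\times[0,1]$. To see this, join them by an arc in that component to form a three-holed sphere. Its third boundary sphere bounds a ball. This ball contains no essential sphere, so it caps off the three-holed sphere.

Suppose every neighborhood of an end $e$ contains an essential sphere. Choose disjoint essential spheres $S_0,S_1,\dots$ converging to $e$ in one component of $M\setminus M_j$. Let $R_n$ be a product region between $S_0$ and $S_n$. Passing to a subsequence, we may assume that all $R_n$ lie on the same side of $S_0$ and that $S_{n+1}\cap R_n=\emptyset$. Then $R_n\subset R_{n+1}$ and $\bigcup_nR_n\cong\Sp^2\times[0,\infty)$. This union is closed in $M$, because the spheres $S_n$ leave every compact set. So it is a product neighborhood of $e$.

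Thus each end has a product neighborhood of this kind or a neighborhood without essential spheres. The space of ends is compact. Hence there is a core $X\supset M_j$ each of whose complementary components is such a product or contains no essential sphere. A component of the second kind is irreducible, since no ball contains $X$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{general}]
The implication (a)$\Rightarrow$(b) holds for every ANR. A connected separable metrizable space with the homotopy type of a CW-complex is path connected and is dominated by a countable complex. This gives (b)$\Rightarrow$(c). Lemmas~\ref{local}\,(2), \ref{pants} and \ref{ends} give (c)$\Rightarrow$(d).

Assume (d), and take the core in (S) as $M_1$. By Lemmas~\ref{polish}\,(2) and \ref{local}\,(1), $H^1$ is locally connected and $H\cap G^l\subset H^1$ for large $l$. Write $G^1=G'\times G''$, where $G'$ is supported in the spherical product ends and $G''$ in the other components of $M\setminus\Int M_1$. The group $G'$ is contractible, by translation to infinity. So $H^1=G'\times(G'')_0$, and $(G'')_0$ is locally connected.

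Replace the spherical product ends by balls, and add these balls to $M_1$. Either the resulting manifold is closed and $G''$ is trivial, or Theorem~\ref{relative} applies to it and shows that $(G'')_0$ is contractible. In both cases $H^1$ is contractible, and Lemma~\ref{manifold} gives (a).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{volume}]
The group $\D(M;\omega)_0$ is Polish and not locally compact. It is a strong deformation retract of $\D(M)_0$ by \cite[Corollary 1.1]{Ya3}. If $\D(M)_0$ is an $\ell_2$-manifold, Theorem~\ref{anr}\,(2),\,(3) show that the two groups are homeomorphic. The converse follows from (b)$\Rightarrow$(a) in Theorem~\ref{general}.
\end{proof}

\section{Diffeomorphism groups of hyperbolic $3$-manifolds}

It remains to verify (T) for hyperbolic manifolds. We use the principle that a graph without local maxima is unknotted, which is familiar from the topology of minimal surfaces (cf.~\cite{FM}).

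\begin{lemma}\label{free}
Suppose $\Lambda\subset\Hy^3$ is a locally finite union of geodesic segments and $o\notin\Lambda$. Suppose each point of $\Lambda$ is the initial point of a segment in $\Lambda$ along which the distance from $o$ increases. Then every torus in $\Hy^3\setminus\Lambda$ is compressible there.
\end{lemma}

\begin{proof}
Subdivide $\Lambda$ into a graph such that the distance from $o$ is monotone on each edge. Let $B_r$ be the ball of radius $r$ about $o$. For small $r$ the space $B_r\setminus\Lambda$ is contractible. As $r$ grows, its homotopy type changes only at the vertices.

Consider a vertex with $q\geq0$ descending and $p$ ascending edges; by hypothesis $p\geq1$. Passing it amounts, up to homotopy, to attaching a sphere with $p+q$ punctures along a disk which contains the $q$ lower punctures. This adds a free factor of rank $p-1$ to the fundamental group. So $\pi_1(B_r\setminus\Lambda)$ is free whenever $\partial B_r$ contains no vertex. A given torus lies in one of these spaces, and $\Z^2$ does not embed in a free group.
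\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{hyp}]
Write $M=\Hy^3/\Gamma$. The manifold $M$ is irreducible. The group $\Gamma$ is nonelementary, so it has trivial center. Hence $M$ is none of the manifolds in (i)--(iii) of Theorem~\ref{main}, and it suffices to prove (T). Let $K\subset M$ be compact.

(1) \emph{A polyhedron.} The convex hull of the limit set of $\Gamma$ has dimension 2 or 3. Let $C\subset M$ be its image. Let $\tilde C^\circ$ be the relative interior of the hull, and $C^\circ$ its image. Let $\rho:M\to C$ be the nearest point retraction. Rescaling the distance to $C$ along the rays of $\rho$ gives homeomorphisms of $M$ which move $K$ into arbitrarily small neighborhoods of the compact set $\rho(K)$. A short flow pointing into $C^\circ$ moves $\rho(K)$ into $C^\circ$. Its image lies in a finite complex $P\subset C^\circ$ of geodesic simplices.

The conclusion of (T) for $K$ is invariant under homeomorphisms of $M$. So we may assume that $K$ is a regular neighborhood of $P$. Let $L_0$ be the 1-skeleton of $P$. Up to homotopy, $M\setminus L_0$ is obtained from $M\setminus K$ by attaching a 0-cell for each 3-simplex and a 1-cell for each 2-simplex. Hence each component of $M\setminus K$ is $\pi_1$-injective in $M\setminus L_0$.

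(2) \emph{A graph without local maxima.} Let $v$ be a vertex of $L_0$ and $\tilde v\in\tilde C^\circ$ a lift. A unit vector $\xi$ tangent to $\tilde C^\circ$ at $\tilde v$ determines an open half-space, swept out by the rays from $\tilde v$ making an acute angle with $\xi$. This half-space meets the convex hull. So its open disk at infinity contains a limit point, and the half-space contains a point of $\Gamma\tilde v$. By compactness, finitely many points of $\Gamma\tilde v$ suffice for all $\xi$. Join $\tilde v$ to these points by geodesic segments and project the segments to $M$. Doing this for each $v$, and adding the resulting loops to $L_0$, we obtain a compact set $L$.

Let $\Lambda\subset\tilde C^\circ$ be the preimage of $L$, and choose $o\in\tilde C^\circ\setminus\Lambda$. The hypothesis of Lemma~\ref{free} holds. At an interior point of a segment it follows from the convexity of the distance function. Every endpoint is a lift of a vertex of $L_0$, and there it follows by taking $\xi$ to point away from $o$.

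(3) \emph{Compressing tori.} Choose a core $K'\supset K\cup L$ such that $\pi_1(K')$ has nonabelian image in $\Gamma$. Let $T\subset M\setminus K'$ be a torus compressible in $M$, and apply $(\ast)$. If $T$ bounds a solid torus, that solid torus cannot contain $K'$. So it misses $K'$, and $T$ is compressible in $M\setminus K$. If $T$ lies in a ball, it lifts to $\Hy^3\setminus\Lambda$. By Lemma~\ref{free} it is compressible in $M\setminus L$, and hence in $M\setminus L_0$. By (1) it is compressible in $M\setminus K$. This proves (T).
\end{proof}

\end{document}
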